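# Positive Sasakian Structures and Connected Sums of Products of Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyer, Galicki and Nakamaye constructed Sasakian metrics of positive Ricci curvature on $k\#(S^2\times S^3)$ for all $k$. We extend their theorem to all simply connected odd dimensional connected sums of products of two spheres that satisfy the usual parity condition. The price is one extra summand, whose Betti numbers depend only on the dimension, and we show that it cannot be omitted in general. Consequently, once the even Betti numbers are large, parity is the only restriction on the Betti numbers of a simply connected Sasakian manifold with positive Ricci curvature.

## Introduction

Gromov proved that the Betti numbers of a closed manifold of nonnegative sectional curvature are bounded in terms of its dimension. There is no such bound for Ricci curvature. Sha and Yang [SY] found metrics of positive Ricci curvature on the $k$-fold connected sum $k\#(S^p\times S^q)$ for all $k$ and all $p,q\ge2$, and Wraith [Wr] treated sums of products of different types.

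Boyer, Galicki and Nakamaye [BGN] showed that on $k\#(S^2\times S^3)$ such metrics can be taken Sasakian, in families with $2(k-5)$ real parameters. Kollár [Ko2] obtained Sasakian-Einstein metrics on these manifolds for $k\geq 6$. In higher dimensions, Boyer and Galicki [BG1] found Sasakian metrics of positive Ricci curvature on manifolds homeomorphic to $2k\#(S^{2m-1}\times S^{2m})$. Jeong, Kim, Park and Won [JKPW] recently obtained Sasakian-Einstein metrics in the case $m=2$.

All of these Sasakian results have $q=p+1$. Here we treat every pair $(p,q)$ with $p+q$ odd, and allow all types of summand at once. For nonnegative integers $\mathbf k=(k_2,\dots,k_n)$ put
$$\Sigma(\mathbf k)=k_2\#(S^2\times S^{2n-1})\ \#\ k_3\#(S^3\times S^{2n-2})\ \#\cdots\#\ k_n\#(S^n\times S^{n+1}).$$

**Theorem A:** *For every $n\ge2$ there are integers $c_2,\dots,c_n$, with $c_p=0$ for odd $p$, such that the following are equivalent for each $\mathbf k$.*

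1. *$k_p$ is even for every odd $p$.*
2. *There is a closed simply connected $(2n+1)$-manifold $N$, with $b_p(N)=c_p$ for $2\le p\le n$, such that $N\#\Sigma(\mathbf k)$ admits a Sasakian metric of positive Ricci curvature.*

*When they hold, $N$ can be chosen so that there is a family of inequivalent such structures with at least $\sum_p pk_p-2n$ real parameters. For $n=2$ one can take $N=S^5$.*

Here inequivalent means that the leaf spaces are not isomorphic as complex orbifolds. The case $n=2$ contains Theorem B of [BGN].

One would like to take $N$ to be a sphere in every dimension, which would give the full Sasakian analogue of the Sha–Yang theorem. This is false, even with no curvature condition.

**Theorem B:** *Let $M$ be a compact Sasakian manifold of dimension $2n+1$, and let $p\le n/2$ be odd. If $b_p(M)\ne0$, then one of $b_2(M),b_4(M),\dots,b_{2p}(M)$ is nonzero. In particular, if $p$ is odd, $q>3p$, $k\geq1$ and $N$ is a rational homology sphere, then $N\#k\#(S^p\times S^q)$ is not Sasakian.*

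Theorem A lets us prescribe all the Betti numbers independently.

**Corollary C:** *Let $b_2,\dots,b_n$ be integers with $b_p\ge c_p$ for all $p$ and $b_p$ even for odd $p$. Then these are the Betti numbers of a closed simply connected Sasakian $(2n+1)$-manifold of positive Ricci curvature. The bounds $c_p$ can be replaced by $0$ if $n\le3$, but not if $n\ge6$.*

The closest analogue in Kähler geometry is due to Schreieder [Sch], who prescribes all Betti numbers except the middle one under lower bounds of the same kind. Corollary C includes the middle degree.

Our leaf spaces are blow-ups of a toric variety along disjoint quadric bundles, one of each dimension $0,\dots,n-2$. Two ideas are borrowed. Blowing up hypersurfaces in the toric boundary is a standard source of log Calabi–Yau pairs [GHK]. Obtaining positivity from large coprime ramification indices along a boundary is the method of [Ko2]; compare also [CR].

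## 1. Seifert Bundles over Blown-up Toric Varieties

The basic cohomology of a compact Sasakian manifold $M^{2n+1}$ satisfies Poincaré duality, the Hodge decomposition and the hard Lefschetz theorem [ElK]. The Gysin sequence therefore gives
$$b_p(M)=b^B_p-b^B_{p-2}\qquad(p\le n).\tag{1.1}$$
In particular $b_p(M)$ is even for odd $p\le n$. In the quasi-regular case the $b_p^B$ are the Betti numbers of the leaf space.

A Sasakian structure is *positive* if its basic first Chern class contains a positive $(1,1)$-form.

**Theorem 1.2** [BGN, Theorem A]: *A compact manifold with a positive Sasakian structure has a Sasakian metric of positive Ricci curvature with the same characteristic foliation and transverse holomorphic structure.*

We use the following facts about Seifert bundles; see [Ko1] and [BG2, Chapters 4 and 7]. Let $X$ be a smooth projective variety, $\sum D_i$ a simple normal crossing divisor, and $m_i\ge2$ pairwise coprime integers. Put
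$$\Delta=\sum\Big(1-\frac1{m_i}\Big)D_i,\qquad L=L_0+\sum\frac{\beta_i}{m_i}D_i,$$
where $L_0$ is an integral divisor and $\gcd(\beta_i,m_i)=1$. Then
$$C(L)=\operatorname{Spec}_X\bigoplus_{j\in\mathbb Z}\mathcal O_X(\lfloor jL\rfloor)$$
is a smooth Seifert $\mathbb C^*$-bundle over $X$. It is characterized among Seifert bundles by having a rational function of weight one whose divisor is the pullback of $L$.

If $L$ is ample, then $M=C(L)/\mathbb R_+$ has a Sasakian structure whose leaf space is the orbifold $(X,\Delta)$. This structure is positive if $-(K_X+\Delta)$ is ample; the two ample classes need not be proportional. There is an exact sequence
$$\pi_1(S^1)\to\pi_1(M)\to\pi_1^{orb}(X,\Delta)\to1.\tag{1.3}$$

**Definition 1.4:** *A system of centres consists of a smooth projective toric $n$-fold $X_0$, a flag $Y_1\subset\dots\subset Y_{n-1}$ of invariant subvarieties with $\dim Y_j=j$, and pairwise disjoint smooth hypersurfaces $Z_d\subset Y_{d+1}$ for $0\le d\le n-2$. Each $Z_d$ must be transverse in $Y_{d+1}$ to all the torus orbits of $Y_{d+1}$. Some of the $Z_d$, but not all, may be empty.*

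Write $s=s(d)=n-d-1$, so that $Z_d$ has codimension $s+1$ in $X_0$. Let $O_d$ be the open orbit of $Y_{d+1}$. For nonempty $Z_d$, let $g$ be a Laurent polynomial defining $Z_d\cap O_d$, and put
$$V_d=\{(z,e,u)\in O_d\times\mathbb C^2: eu=g(z)\},$$
$$M_d=\{(z,e,u,v)\in V_d\times\mathbb C^s:|u|^2+|v|^2=1\}.$$
The variety $V_d$ is smooth and connected, of dimension $d+2$.

**Proposition 1.5:** *Let $\pi:X\to X_0$ be the blow-up of a system of centres. There is a closed simply connected Sasakian manifold $M$ of positive Ricci curvature with leaf space $(X,\Delta)$, where $\Delta$ assigns distinct ramification indices to the strict transforms of the invariant prime divisors. For $p\le n$,*
$$b_p(M)=b_p(X_0)-b_{p-2}(X_0)+\sum_d\big(b_{p-2}(Z_d)-b_{p-2n+2d}(Z_d)\big).\tag{1.6}$$
*Moreover, given compact sets $K_d\subset M_d$, there are open embeddings $M_d\to M$ under which the $K_d$ have disjoint images.*

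**Proof:** Number the invariant prime divisors $B_i$ of $X_0$ so that $Y_j=B_1\cap\dots\cap B_{n-j}$. Let $D_i$ be the strict transform of $B_i$, and $E_d$ the exceptional divisor over $Z_d$.

By transversality, in suitable local coordinates $Z_d$ is a coordinate subspace and the $B_i$ are coordinate hyperplanes. Hence $\sum D_i$ has simple normal crossings. Since $Z_d$ has codimension $s+1$ and lies on exactly the divisors $B_1,\dots,B_s$, we have
$$K_X+\sum D_i=\pi^*\Big(K_{X_0}+\sum B_i\Big)\sim0.$$
Thus for any choice of the $m_i$,
$$-(K_X+\Delta)\sim\sum_i\frac{D_i}{m_i}=\pi^*\sum_i\frac{B_i}{m_i}-\sum_d\epsilon_dE_d,\qquad\epsilon_d=\sum_{i\le s(d)}\frac1{m_i}.\tag{1.7}$$

*The ramification indices.* Take the polytope of an ample divisor on $X_0$, and place the origin at the midpoint of the edge corresponding to $Y_1$. This gives an ample $\mathbb Q$-divisor $\sum_{i\ge n}\alpha_iB_i$ with all $\alpha_i>0$. By the prime number theorem there are distinct primes $m_i$, $i\ge n$, whose reciprocals are as nearly proportional to the $\alpha_i$ as we wish. We can therefore make $A=\sum_{i\ge n}B_i/m_i$ ample.

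Since the centres are disjoint, there is $\theta>0$ such that $\pi^*A-\theta\sum E_d$ is ample and each $\pi^*A-\theta E_d$ is nef. With $\epsilon=\min\epsilon_d$, the class (1.7) has the form
$$\frac\epsilon\theta\Big(\pi^*A-\theta\sum_d E_d\Big)+\sum_d\frac{\epsilon_d-\epsilon}\theta(\pi^*A-\theta E_d)+\pi^*A',$$
where $A'\to A$ as $m_1,\dots,m_{n-1}\to\infty$. So it is ample once these indices are all large.

Take $m_1$ to be a large new prime. For $2\le i\le n-1$, let $m_i$ be one plus the product of all the indices chosen so far. Then the indices are pairwise coprime and $-(K_X+\Delta)$ is ample.

*The polarization.* Put $\mu_s=m_1\cdots m_s$. Let $\beta_i=(1-m_i)/\mu_{i-1}$ for $2\le i\le n-1$, and $\beta_i=1$ otherwise. Each $\beta_i$ is an integer prime to $m_i$, and
$$\sum_{i\le s}\frac{\beta_i}{m_i}=\frac1{\mu_s}\qquad(1\le s\le n-1).\tag{1.8}$$
For a sufficiently ample divisor $A_0$ on $X_0$, the divisor
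$$L=\pi^*A_0+\sum\frac{\beta_i}{m_i}D_i=\pi^*\Big(A_0+\sum\frac{\beta_i}{m_i}B_i\Big)-\sum_d\frac{E_d}{\mu_{s(d)}}$$
is ample. By Theorem 1.2, $M=C(L)/\mathbb R_+$ has a Sasakian metric of positive Ricci curvature. Equation (1.6) follows from (1.1) and the blow-up formula
$$b_j(X)=b_j(X_0)+\sum_d\sum_{i=1}^{s(d)}b_{j-2i}(Z_d).$$

*The local model.* Fix a nonempty $Z_d$ and put $\mu=\mu_s$. In the toric chart $O_d\times\mathbb C^s\subset X_0$, with coordinates $(z,x)$, the centre is $\{g=x=0\}$. No other centre meets this chart: the smaller ones lie in $Y_d$, and a larger one is disjoint from the closed orbit $O_d\times\{0\}$ if it is disjoint from $Y_{d+1}$. For the embedding we need only work near $O_d\times\{0\}$, as follows.

Let $X'$ be the blow-up of the chart along $\{g=x=0\}$ alone, and consider
$$C=\{(z,e,u,v)\in V_d\times\mathbb C^s:(u,v)\ne0\}.$$
Give $z,e,u,v_i$ the weights $0,-\mu,\mu,\mu/m_i$. Because the $m_i$ are pairwise coprime, the quotient of $C$ by $\mathbb C^*$ is $X'$, via
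$$x_i=ev_i^{m_i},\qquad[u:v_1^{m_1}:\dots:v_s^{m_s}]\in\mathbb P^s.$$
By (1.8), the function $\prod_{i\le s}v_i^{\beta_i}$ has weight one. Its divisor is the pullback of $\sum_{i\le s}(\beta_i/m_i)D_i$. The divisor $A_0$ is principal on the chart, and the $B_i$ with $i>s$ miss the chart. Hence $C$ agrees with $C(L)$ over the complement of the other centres, and $C/\mathbb R_+\cong M_d$.

To make the comparison near all of $O_d\times\{0\}$, we require from now on that **$Z_d\cap Y_d=\emptyset$ whenever some $Z_{d'}$ with $d'<d$ is nonempty.** This is part of the meaning of disjointness in Definition 1.4, and it holds in every system used below. The other centres then miss $O_d\times\{0\}$.

Let $U\subset O_d$ be a relatively compact open set containing the projection of $K_d$. The automorphisms $v\mapsto\tau v$ of $C$ commute with $\mathbb C^*$ and multiply $x_i$ by $\tau^{m_i}$. For small $\tau>0$ they move a relatively compact neighbourhood of $K_d$ over an arbitrarily small neighbourhood of $\overline U\times\{0\}$, where $C=C(L)$. Since the orbits $O_d$ are disjoint, these neighbourhoods of the $K_d$ embed disjointly in $M$. The last assertion of the proposition is meant, and will be used, only in this sense: the embeddings are defined on neighbourhoods of the $K_d$.

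*The fundamental group.* The open torus of $X_0$ is dense in $X$, so its fundamental group, the lattice $\Lambda$ of the fan, surjects onto $\pi_1^{orb}(X,\Delta)$. If $\nu_i$ is the primitive vector of $B_i$, then $m_i\nu_i$ maps to $1$.

A prime $\ell$ divides at most one $m_i$, and some maximal cone omits the corresponding ray. Thus the $m_i\nu_i$ span $\Lambda/\ell\Lambda$ for every $\ell$, and $\pi_1^{orb}(X,\Delta)=1$. By (1.3), $\pi_1(M)$ is generated by a regular fibre. In the local model, such a fibre lies in the sphere $S^{2s+1}$ obtained by fixing $z\in Z_d\cap O_d$ and $e=0$. So $M$ is simply connected. ∎

## 2. Quadric Bundles in a Toric Flag

For $0\le a\le d$, put $a_i=1$ for $0\le i<a$ and $a_i=0$ for $a\le i\le d$. Consider the toric variety
$$T(d,a)=\mathbb P\big(\mathcal O(a_0)\oplus\dots\oplus\mathcal O(a_d)\big)\to\mathbb P^1,$$
with tautological class $H$ and fibre class $\Phi$. For $b\ge0$ the system $|2H+b\Phi|$ is base point free. In a toric chart $\mathbb C^{d+1}$ with coordinates $t,y_1,\dots,y_d$, its members are
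$$\sum_{i,j=0}^df_{ij}(t)y_iy_j=0,\qquad y_0=1,\quad f_{ij}=f_{ji},\quad\deg f_{ij}\le b+a_i+a_j.$$
The discriminant $\det(f_{ij})$ has degree
$$\delta=(d+1)b+2a.$$
Every even $\delta\geq2$ occurs, with $b$ even. If $d$ is even, every odd $\delta\ge d+1$ also occurs, with $b$ odd.

**Lemma 2.1:** *Suppose $\delta\ge2$.*

1. *The system has dimension at least $(d+2)\delta/2$.*
2. *Let $Z$ be a general member. If $d=0$, it consists of $\delta$ points. If $d\ge1$, then $b_j(Z)=b_j(\mathbb P^1\times\mathbb P^{d-1})$ for $j\ne d$, while $b_d(Z)=\delta-2$ for odd $d$ and $b_d(Z)=\delta+2$ for even $d$.*
3. *Some member has an $A_{\delta-1}$ singularity at a point of the open orbit.*

**Proof:** (1) The dimension is $\binom{d+2}2(b+1)+(d+2)a-1$.

(2) Diagonal forms show that the general discriminant has simple zeros. This settles $d=0$. For $d\ge1$, the map $Z\to\mathbb P^1$ has $\delta$ singular fibres, all of corank one. The powers of $H$ span constant direct summands of the direct images of $\mathbb Q$, and these contribute the cohomology of $\mathbb P^1\times\mathbb P^{d-1}$.

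If $d$ is even, the only other fibre cohomology is one class of degree $d$ in each singular fibre. This adds $\delta$ to $b_d$.

If $d$ is odd, it is one class of degree $d-1$ in each smooth fibre, with monodromy $-1$ about each singular fibre. The extension by zero of this local system has $H^0=H^2=0$ and Euler characteristic $2-\delta$. This adds $\delta-2$ to $b_d$.

In both cases the Leray spectral sequence degenerates, since the fibres have no odd cohomology.

(3) Consider
$$Q=\sum_{i=0}^dt^{\,b+a_i+a_{d-i}}y_iy_{d-i}+\sum_{i=1}^dy_iy_{d+1-i}.$$
Its matrix is supported on the antidiagonals $i+j=d$ and $i+j=d+1$. So its determinant is $\pm t^\delta$, and the minor with $i,j\ge1$ is $\pm1$. Completing the square writes $Q$ as $\pm t^\delta$ plus a nondegenerate quadratic form in variables $y_i-y_i(t)$, $1\le i\le d$. This is an $A_{\delta-1}$ singularity.

Since $a_0\ge a_i$ for all $i$, translations of $\mathbb C^{d+1}$ preserve the system. We can thus move the singular point into $(\mathbb C^*)^{d+1}$. ∎

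If centres of different dimensions met, their intersections would contribute cohomology, and the Betti numbers could not be varied independently. The next lemma keeps them apart.

**Lemma 2.2:** *Let $T$ be a smooth projective toric variety of dimension $j\ge2$, and $P$ a fixed point. Let $\mathcal Y$ be a finite set of smooth projective toric varieties of dimension $j-1$. There are a smooth projective toric variety $\widetilde T$ and a toric morphism $\widetilde T\to T$ which is an isomorphism over $T\setminus\{P\}$, such that each $Y\in\mathcal Y$ is isomorphic as a toric variety to an invariant divisor lying over $P$.*

**Proof:** Repeatedly blowing up fixed points produces as many fixed points over $P$ as we like. So it suffices to treat a single $Y$.

The cone of $P$ is spanned by a lattice basis $e_1,\dots,e_j$. Put $\nu=\sum e_l$ and write $\mathbb Z^j=\Lambda'\oplus\mathbb Z\nu$. Realize the fan of $Y$ in $\Lambda'$, with primitive vectors $w_i$. Choose an ample invariant divisor on $Y$ with positive integer coefficients $\alpha_i$. After passing to a multiple, all the vectors $w_i'=w_i+\alpha_i\nu$ lie in the interior of the cone of $P$.

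For each maximal cone $\tau$ of the fan of $Y$, define a linear form $\lambda_\tau$ by $\lambda_\tau(\nu)=-1$ and $\lambda_\tau(w_i')=0$ for $w_i\in\tau$. Ampleness says that $\lambda_\tau(w_i')<0$ for all other $i$. Choose an integer $h$ larger than every $\lambda_\tau(e_l)$, and consider the polyhedron
$$\{\lambda:\ \lambda(\nu)\le-1,\quad\lambda(w_i')\le0\text{ for all }i,\quad\lambda(e_l)\le h\text{ for all }l\}.$$

Its outer normal fan is a projective subdivision of the cone of $P$. The new rays are interior, so no proper face is subdivided. Each $\lambda_\tau$ is a vertex, and its normal cone is the smooth cone spanned by $\nu$ and the $w_i'$ with $w_i\in\tau$. These cones fill a neighbourhood of $\nu$, so the divisor of $\nu$ is $Y$.

Finally, every fan has a smooth projective refinement retaining all its smooth cones [CLS, Theorem 11.1.9]. Such a refinement gives $\widetilde T$. ∎

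**Proposition 2.3:** *For each $n\geq 2$ there is a smooth projective toric $n$-fold $X_0$ with the following property. For each $d=0,\dots,n-2$ choose any pair $(a,b)$ with $\delta\ge2$, and a general member $Z_d$ of the corresponding system. Then the $Z_d$ form a system of centres in $X_0$, with $Z_d\cap Y_d=\emptyset$ for $d\ge1$. The flag depends only on the chosen pairs, and $O_d$ is the open orbit of $T(d,a)$.*

**Proof:** Let $\mathcal Y_1=\{\mathbb P^1\}$. Inductively, let $\mathcal Y_{d+1}$ consist of the varieties $\widetilde T(d,a)$, $0\le a\le d$, obtained from Lemma 2.2 with $\mathcal Y=\mathcal Y_d$. Obtain $X_0$ in the same way from $\mathbb P^n$ and $\mathcal Y_{n-1}$.

Any choice of the integers $a$ gives a flag with $Y_1=\mathbb P^1$ and $Y_{d+1}=\widetilde T(d,a)$ for $d\geq1$, in which $Y_d$ lies over a fixed point $P$ of $T(d,a)$. By Bertini's theorem, a general $Z_d$ is smooth, is transverse to all orbits, and misses $P$. It therefore lifts isomorphically to $Y_{d+1}$ and misses $Y_d$, which contains all the smaller centres. ∎

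## 3. Positive Sasakian Structures on $N\#\Sigma(\mathbf k)$

It remains to turn homology classes into connected summands. By a *punctured* manifold we mean the complement of an open ball.

**Lemma 3.1:** *Let $p\ge2$, $s\ge1$ and $q=p+2s-1$. Let $F$ be the compact Milnor fibre of the $A_{k+1}$ singularity of complex dimension $p$, and let $D\subset\partial F$ be a $(2p-1)$-disc. Then*
$$R=(F\times S^{2s-1})\cup(D\times D^{2s})\subset\partial(F\times D^{2s})$$
*contains $k$ disjoint punctured copies of $S^p\times S^q$.*

**Proof:** The fibre $F$ is the linear plumbing of $k+1$ tangent disc bundles of $S^p$. After multiplying by $D^{2s}$, the bundles become trivial and the attaching spheres of the $p$-handles become unlinked. So $F\times D^{2s}$ is a boundary connected sum of $k+1$ copies of $S^p\times D^{q+1}$, and its boundary is
$$G=(k+1)\#(S^p\times S^q).$$
Write $S_i^p\vee S_i^q$, $0\le i\le k$, for the standard disjoint wedges in $G$. By sliding handles, we can make the classes $[S_i^p]$ any prescribed basis of $H_p(G,\mathbb Z)$.

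The closure of $G\setminus R$ is $J=(\partial F\setminus\operatorname{int}D)\times D^{2s}$. We claim that $J$ has a handle decomposition with at most one handle of each index $0$, $p-1$, $p$, and no others.

For $p=2$ this holds because $\partial F$ is a lens space. For $p=3$ it holds because $\partial F$ is $S^5$ or $S^2\times S^3$. For $p\ge4$, the manifold $\partial F$ is $(p-2)$-connected, and $H_{p-1}(\partial F,\mathbb Z)$ is the cokernel of the intersection matrix of the plumbing. This group is cyclic, since deleting the first row and last column leaves a triangular unimodular matrix. Smale's theorem on minimal handle decompositions [Sm2, Theorem 6.1] now gives the claim.

Since $G$ is $(p-1)$-connected and $\dim G\ge2p+1$, we can isotope the handles of index less than $p$ into a ball. The core of the $p$-handle, if there is one, then defines a class $\kappa\in H_p(G,\mathbb Z)$. Choose the basis so that $\kappa$ is a multiple of $[S_0^p]$, and choose the wedges to miss the ball.

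The core has intersection number zero with each of $S_1^q,\dots,S_k^q$. The Whitney trick [Mi, Theorem 6.6] makes it disjoint from them. This also applies when $p=2$, because $q\ge3$ and the complement of the $S_i^q$ is simply connected. By general position the core misses the $S_i^p$ as well.

Now shrink $J$ towards its spine by an ambient isotopy. Its complement then contains regular neighbourhoods of the wedges with $1\le i\le k$, and each of these is a punctured $S^p\times S^q$. ∎

**Lemma 3.2:** *Let $p=d+2$, and let $Z_d$ be a general member sufficiently close to the singular member of Lemma 2.1(3). Then $M_d$ contains $\delta-2$ disjoint punctured copies of $S^p\times S^{2n+1-p}$.*

**Proof:** Let $g_0$ define the singular member, and let $z_0$ be its singular point. The $p$-dimensional hypersurface $eu=g_0(z)$ has an $A_{\delta-1}$ singularity at $(z_0,0,0)$, and $V_d$ is a nearby smoothing. A small ball about this point therefore meets $V_d$ in a copy $F$ of the Milnor fibre, on which $|u|<1$.

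The set $W=\{|u|\le1\}\subset V_d$ is a manifold with nonempty boundary. Since $V_d$ is connected, there is an arc in $W\setminus\operatorname{int}F$ from $\partial F$ to $\partial W$. Adding a tubular neighbourhood of this arc to $F$ gives a copy $F'$ of $F$ meeting $\partial W$ in a disc $D$.

The part of $M_d$ over $F'$ is
$$\{(w,v)\in F'\times\mathbb C^s:|v|^2=1-|u(w)|^2\}.$$
The function $1-|u|^2$ vanishes on $F'$ exactly along $D$, and to first order. Hence this set is diffeomorphic, up to corners, to the manifold $R$ of Lemma 3.1 with $k=\delta-2$. Finally, $p+2s-1=2n+1-p$. ∎

**Proof of Theorem A:** Condition (2) implies (1) by (1.1), since $c_p=0$ for odd $p$. Assume (1).

*The case $n\ge3$.* For $d=p-2$ choose $(a,b)$ so that
$$\delta=k_p+2\quad(p\text{ odd}),\qquad\delta=k_p+p\quad(p\text{ even}).$$
These values occur by the remarks before Lemma 2.1. Choose the $Z_d$ as in Lemma 3.2 and Proposition 2.3, and let $M$ be the manifold of Proposition 1.5.

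For each $p$, the model $M_{p-2}$ contains $k_p$ disjoint punctured copies of $S^p\times S^{2n+1-p}$. These are compact, so by Proposition 1.5 they all embed disjointly in $M$. Replacing them by balls gives a closed manifold $N$ with $M\cong N\#\Sigma(\mathbf k)$. By van Kampen's theorem, $N$ is simply connected.

We compute its Betti numbers from (1.6). Since $p\le n$ and $d\le n-2$, we have $p-2n+2d\ne d$. So the only middle Betti number appearing in (1.6) is $b_{p-2}(Z_{p-2})$. The variety $X_0$ is fixed, so by Lemma 2.1 all the other terms depend only on $n$ and $p$, and they vanish for odd $p$. The same lemma gives
$$b_{p-2}(Z_{p-2})-k_p=\begin{cases}0&p\text{ odd},\\2&p=2,\\p+2&p\ge4\text{ even}.\end{cases}$$
Hence $b_p(N)=b_p(M)-k_p$ is a number $c_p$ independent of $\mathbf k$, and $c_p=0$ for odd $p$.

*The case $n=2$.* If $k_2=0$, take the round sphere. Otherwise take $X_0=\mathbb P^2$, and let $Z_0$ consist of $k_2$ general points on an invariant line. In Proposition 1.5 all the $\beta_i$ equal $1$, and we may take $A_0=0$. Then $L$ is the anticanonical class (1.7), so the contact bundle has vanishing first Chern class and $M$ is spin.

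By [Ko1, Theorem 5.7], the torsion of $H_2(M,\mathbb Z)$ is $\bigoplus_i(\mathbb Z/m_i)^{2g(D_i)}$. It vanishes because the $D_i$ are rational. Also $b_2(M)=k_2$ by (1.6). Smale's classification [Sm1] gives $M\cong k_2\#(S^2\times S^3)$.

*The parameters.* Keep the $m_i$ and $A_0$ fixed, and let the $Z_d$ vary in their linear systems. Ampleness is an open condition, so the construction works on a Zariski open set of parameters. By Ehresmann's theorem the diffeomorphism type of $M$ is constant there. In both cases above, this set has real dimension at least $\sum pk_p$; for $n\ge3$ this is Lemma 2.1(1).

An isomorphism between two of the leaf spaces matches the divisors $D_i$, since the $m_i$ are distinct. It therefore matches the divisors $\sum_{i\ge n}D_i/m_i=\pi^*A$, whose large multiples define $\pi$. So it descends to an automorphism of $X_0$ which preserves every $B_i$ and matches the centres.

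Such an automorphism preserves the divisor of each character of the torus, and so multiplies each character by a constant. It is thus an element of the torus, which has real dimension $2n$. This leaves at least $\sum pk_p-2n$ real parameters. ∎

**Proof of Theorem B:** We adapt the classical argument that a Kähler manifold of dimension at least two with $b_2=1$ has $b_1=0$. Let $\omega$ be the transverse Kähler class, and suppose that $b_2(M)=b_4(M)=\dots=b_{2p}(M)=0$. By (1.1), $H_B^{2p}=\mathbb R\omega^p$, and there is a nonzero $\alpha\in H_B^p$.

Hard Lefschetz and Poincaré duality give $\beta\in H_B^p$ with $\alpha\beta\omega^{n-p}\ne0$. So $\alpha\beta=c\,\omega^p$ with $c\ne0$. Since $p$ is odd, $\alpha^2=0$, and hence $\alpha\omega^p=0$. As $p\le n-p$, this contradicts $\alpha\omega^{n-p}\ne0$.

For the last assertion, $p+q=2n+1$ and $q>3p$ imply $2p\le n$. ∎

**Proof of Corollary C:** The first assertion is Theorem A with $k_p=b_p-c_p$. The case $n=2$ is also contained in Theorem A. For $n\ge6$, Theorem B excludes $b_3=2$ with $b_2=b_4=b_6=0$.

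It remains to realize every pair $(b_2,b_3)=(k,2g)$ when $n=3$. The case $k=0$ is given by [BG1], or by the round sphere if $g=0$.

For $k\ge2$, take $X_0=\mathbb P(\mathcal O(g+1)\oplus\mathcal O^2)$ over $\mathbb P^1$. Let $Y_2$ be an invariant Hirzebruch surface $\mathbb F_{g+1}$ in $X_0$, and $Y_1$ its negative section. Let $Z_1$ be a general bisection disjoint from $Y_1$, which has genus $g$. Let $Z_0$ be $k-2$ general points of $Y_1$. Proposition 1.5 gives the required manifold.

For $k=1$, let $X\subset\mathbb P(\mathcal O(g+1)\oplus\mathcal O^3)$ be the quadric bundle
$$f(t)y_0^2+y_1^2+y_2^2+y_3^2=0,$$
where $f$ has $2g+2$ simple roots. The proof of Lemma 2.1 gives $b_2(X)=2$ and $b_3(X)=2g$.

The divisor $D=\{y_0=0\}$ is smooth, and $-(K_X+D)=H+2\Phi$ is ample. Hence for $\Delta=(1-1/m)D$ with $m$ large, $L=-(K_X+\Delta)$ is ample. The affine hypersurface $f(t)+\sum_{i\geq1} y_i^2=0$ is simply connected and dense in $X$, so $\pi_1^{orb}(X,\Delta)=1$.

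The manifold $C(L)/\mathbb R_+$ has a Sasakian metric of positive Ricci curvature. Its universal cover is compact and has the same leaf space, so it has the required Betti numbers by (1.1). ∎

The constants $c_p$ are far from optimal. For a single Sha–Yang manifold $k\#(S^p\times S^q)$ with $p+q$ odd and $p<q$, Lemma 2.2 is not needed. One can take a $\mathbb P^{n-1}$-bundle over $\mathbb P^1$ containing $T(p-2,a)$, and one centre with $\delta$ the even number in $\{k+2,k+3\}$. Then (1.6) shows that every Betti number of $N$ is at most $5$, in every dimension.

We control only the Betti numbers of $N$. Its torsion and cup products may vary with $\mathbf k$, and we do not know whether a single $N$ can serve for all $\mathbf k$. We also leave open whether the bounds in Corollary C can be dropped for $n=4$ and $n=5$.
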